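\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}

\begin{document}

\title[Two threefolds associated to a web of quadrics]{A short proof of the birationality of two threefolds associated to a web of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Micha\l ek proved that the base locus of a generic web of quadrics in $\p^7$ through a plane is birational to the double cover of $\p^3$ branched along the determinant surface of the web. We give a short proof based on Bertini's theorem and linear algebra. We write down one point of the blown-up base locus whose field of definition is the function field of the double cover. No singular point, exceptional locus or rank condition for the map has to be examined.
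\end{abstract}

\maketitle

\section*{Introduction}

This note is about two threefolds determined by a web of quadrics in $\p^7$. Let the web be spanned by quadratic forms $Q_0,\dots,Q_3$, and put
\[
\Delta(\lambda)=\det(\lambda_0Q_0+\dots+\lambda_3Q_3).
\]
The first threefold is the base locus $X=\{Q_0=\dots=Q_3=0\}$. The second is the double cover $Z=\{w^2=\Delta(\lambda)\}\subset\p(1,1,1,1,4)$ of $\p^3$, branched along the determinant surface $\{\Delta=0\}$.

We work over an algebraically closed field $k$ of characteristic different from $2$, and \emph{generic} means lying in a suitable nonempty Zariski open set. Our aim is a short proof of the following theorem, which in characteristic $0$ is due to Micha\l ek \cite{Mi}.

\begin{mainthm}
Fix a plane $P\subset\p^7$. For a generic web of quadrics containing $P$, the base locus $X$ and the double cover $Z$ are integral threefolds, and they are birational.
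\end{mainthm}

The analogues for pencils in $\p^3$ and for nets in $\p^5$ through a line are classical; for the latter see \cite{MN}. The geometry behind the theorem comes from \cite{Mi}: a smooth quadric of the web contains two $3$-spaces through $P$, and in general each of them meets $X$ in one point outside $P$. The proof given there classifies the possible intersections of $X$ with such a $3$-space, and controls the degenerate ones by dimension counts and a study of singularities. Cynk and Rams \cite{CR} gave a second proof, with much finer information about the map. Under four assumptions that hold generically, they factor it through a quintic in $\p^4$, the determinant of a $4\times4$ matrix, using the geometry of the Bordiga surface.

The passage from a quadric to the linear spaces on it through a fixed one is known as hyperbolic reduction; see Beauville \cite{Be} and Kuznetsov and Shinder \cite[\S2.2]{KS}. Ohmiya \cite{Oh} records that it gives a birational model of a smooth intersection of $m$ quadrics containing a $\p^{m-2}$, if the generic quadric is nondegenerate. Our $X$, however, is singular \cite[Prop.~1.8]{Mi}.

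We keep the correspondence of \cite{Mi}, the matrix of \cite{CR} and the simplest case of hyperbolic reduction. What we remove is the proof that the correspondence is generically one-to-one. That step amounts to showing that the $4\times4$ matrix has rank exactly $3$ at the generic points in question. We use instead that a square matrix of \emph{any} rank becomes symmetric after a change of basis on one side. This turns a quadric containing a $3$-space into a base point in that $3$-space, with the same coordinates. It is akin to the familiar cut-and-paste comparison of two families of projective spaces of equal dimension, as in \cite[Example~1.2]{KS}.

The first section applies Bertini's theorem to the base locus. The second describes the function field of the double cover. The third proves the theorem. No result of the papers just mentioned is used in the proof.

\section{The base locus and its blow-up}

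Choose coordinates in which $P=\p(U)$, where $U$ is the kernel of
\[
\pi\colon k^8\to k^5,\qquad \pi(x_0,\dots,x_7)=(x_0,\dots,x_4).
\]
We use the same letters after extending scalars. A quadratic form vanishes on $U$ exactly when it lies in the ideal $(x_0,\dots,x_4)$, that is, when it equals $\beta(x,\pi(x))$ for a bilinear form $\beta$ on $k^8\times k^5$. A linear surjection is an open map, so a generic web through $P$ is spanned by
\begin{equation}\label{eq:beta}
Q_i(x)=\beta_i(x,\pi(x)),\qquad i=0,\dots,3,
\end{equation}
with generic bilinear forms $\beta_0,\dots,\beta_3$.

For $\xi\in\p^4$ let $\Lambda_\xi\supset U$ be the preimage under $\pi$ of the line spanned by $\xi$. It is a vector space of dimension $4$. The blow-up of $\p^7$ along $P$ is the smooth irreducible sevenfold
\[
B=\{(x,\xi)\in\p^7\times\p^4\mid x\in\Lambda_\xi\}.
\]
Put
\[
\widetilde X=\{(x,\xi)\in B\mid \beta_0(x,\xi)=\dots=\beta_3(x,\xi)=0\}.
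\]

\begin{lemma}\label{lem:X}
For a generic web through $P$, the scheme $\widetilde X$ is a smooth irreducible threefold, and $X$ is an integral threefold birational to $\widetilde X$.
\end{lemma}

\begin{proof}
Bertini's theorem says that a generic hyperplane section of a smooth irreducible projective variety of dimension $d\ge2$ is smooth and irreducible of dimension $d-1$ \cite[II.8.18 and III.7.9.1]{Ha}. The $\beta_i$ are generic hyperplanes for the Segre embedding of $B$, so four applications give the first claim.

Over $\p^7\setminus P$ the blow-up is an isomorphism with inverse $x\mapsto(x,\pi(x))$. By \eqref{eq:beta} it identifies $X\setminus P$ with an open subscheme of $\widetilde X$. This set is dense in $X$, because every component of $X$ has dimension at least $3$. Hence $X$ is an irreducible, generically reduced threefold. As a complete intersection it has no embedded components, so it is integral.
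\end{proof}

\section{The function field of the double cover}

We first check that $Z$ really is branched along the whole determinant surface.

\begin{lemma}\label{lem:Delta}
For a generic web through $P$, the octic $\Delta$ is nonzero and has no multiple factor.
\end{lemma}

\begin{proof}
It suffices that $\Delta(\lambda_0,\lambda_1,0,0)$ have eight distinct roots. This is an open condition, so one example is enough. With indices in $\mathbb Z/8$, take
\[
Q_0=\sum_a x_ax_{7-a},\qquad Q_1=\sum_a x_ax_{-a}.
\]
Both forms vanish on $P$. Their matrices are the permutation matrices of $a\mapsto 7-a$ and $a\mapsto-a$, whose product is an $8$-cycle. Therefore $\det(\lambda_0Q_0+\lambda_1Q_1)=\pm(\lambda_0^8-\lambda_1^8)$.
\end{proof}

Let $t_0=1$, let $t_1,t_2,t_3$ be indeterminates, and set
\[
K=k(t_1,t_2,t_3),\qquad q=\sum_{j=0}^3t_jQ_j,\qquad L=K\bigl(\sqrt{\det q}\,\bigr).
\]
By Lemma~\ref{lem:Delta}, $\det q$ is not a square in $K$. So $Z$ is an integral threefold with function field $L$, and $[L:K]=2$.

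If $z$ is an $L$-point of a projective space and $E\subset L$ is a subfield, we write $E(z)$ for the field generated over $E$ by the ratios of the coordinates of $z$.

\begin{lemma}\label{lem:xi}
There is a point $\xi\in\p^4(L)$ such that $q$ vanishes on $\Lambda_\xi$ and $K(\xi)=L$.
\end{lemma}

\begin{proof}
The form $q$ on $K^8$ is nondegenerate and vanishes on $U$. It therefore induces a binary form on $U^\perp/U\subset K^5$, say with Gram matrix $G$. In a suitable basis adapted to $U\subset U^\perp\subset K^8$, the Gram matrix of $q$ is
\[
\begin{pmatrix}0&0&I_3\\0&G&*\\I_3&*&*\end{pmatrix}.
\]
Thus the discriminant $-\det G$ of the binary form equals $\det q$ up to a nonzero square. So the binary form has a zero $\xi$ defined over $L$ and not over $K$, whence $K(\xi)=L$. The space $\Lambda_\xi$ is spanned by $U$ and an isotropic vector orthogonal to $U$, so $q$ vanishes on it.
\end{proof}

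\section{The birationality of the two threefolds}

By Lemma~\ref{lem:X}, the Main Theorem reduces to the following statement.

\begin{thm}\label{thm:field}
For a generic web through $P$, the function field of $\widetilde X$ is isomorphic to $L$ over $k$.
\end{thm}

The idea is to find a point of $\widetilde X$ whose coordinates generate $L$. Such a point is forced to be the generic one. We construct it with an elementary fact.

\begin{lemma}\label{lem:sym}
Let $f_0,\dots,f_3$ be arbitrary linear forms on a four-dimensional vector space over a field. Then the space has a basis $v_0,\dots,v_3$ with $f_i(v_j)=f_j(v_i)$ for all $i,j$.
\end{lemma}

\begin{proof}
Start with any basis. By Gaussian elimination the matrix $M=(f_i(v_j))$ equals $SDR$, with $S,R$ invertible and $D$ diagonal. A change of basis multiplies $M$ on the right by any invertible matrix we like, and $MR^{-1}S^{T}=SDS^{T}$ is symmetric.
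\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Take $\xi$ from Lemma~\ref{lem:xi} and let $F=k(\xi)\subset L$. Scale $\xi$ so that one coordinate is $1$. Then $\xi\in F^5$, so $\Lambda_\xi$ and the linear forms $\beta_i(\,\cdot\,,\xi)$ are defined over $F$. By Lemma~\ref{lem:sym}, $\Lambda_\xi$ has a basis $v_0,\dots,v_3\in F^8$ with
\begin{equation}\label{eq:sym}
\beta_i(v_j,\xi)=\beta_j(v_i,\xi)\qquad\text{for all }i,j.
\end{equation}

On $\Lambda_\xi$ we have $\pi(x)=\ell(x)\xi$ for a nonzero linear form $\ell$. Hence $q(x)=\ell(x)\sum_jt_j\beta_j(x,\xi)$ there, by \eqref{eq:beta}. Since $q$ vanishes on $\Lambda_\xi$, so does the linear form $\sum_jt_j\beta_j(\,\cdot\,,\xi)$. Now put
\[
p=v_0+t_1v_1+t_2v_2+t_3v_3\in L^8 .
\]
This is a nonzero vector of $\Lambda_\xi$, and \eqref{eq:sym} gives
\[
\beta_i(p,\xi)=\sum_jt_j\beta_i(v_j,\xi)=\sum_jt_j\beta_j(v_i,\xi)=0,\qquad i=0,\dots,3.
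\]
So $(p,\xi)$ is an $L$-point of $\widetilde X$.

Its field of definition over $k$ is $F(p)\subset L$. The $v_j$ are linearly independent and defined over $F$, so $F(p)$ contains $t_1,t_2,t_3$. Therefore it contains $K(\xi)=L$, and $F(p)=L$.

The Zariski closure of this point is thus a subvariety of $\widetilde X$ with function field $L$. It has dimension $3$, so by Lemma~\ref{lem:X} it is all of $\widetilde X$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{rem}
The argument applies to every web through $P$ for which $\widetilde X$ is an integral threefold and $\Delta$ is not a square. In characteristic $0$ it also applies, with only the numbers changed, to $n+1$ generic quadrics in $\p^{2n+1}$ through a fixed $\p^{n-1}$, for any $n\ge1$. The cases $n=1,2$ are the classical ones mentioned in the introduction.
\end{rem}

\begin{rem}
For a generic web we obtain the same map as in \cite{Mi}. Up to a change of basis, $M=(\beta_i(v_j,\xi))$ is the matrix of \cite[\S2]{CR}, and its rank can be found after the fact. The fibre of $\widetilde X\to\p^4$ over $\xi$ is $\p(\ker M)$, and it contains the generic point of $\widetilde X$. If $M$ had rank at most $2$, then $\widetilde X$ would be ruled. This is impossible, since $B$ has canonical bundle $\mathcal O(-4,-4)|_B$, so that $\widetilde X$ has trivial canonical bundle by adjunction. Hence $M$ has rank $3$. The point $p$ is then the only common point of the four planes residual to $P$ in the intersections $\{Q_i=0\}\cap\p(\Lambda_\xi)$, and it does not depend on the basis chosen in \eqref{eq:sym}.
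\end{rem}

\end{document}
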